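\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Qu}{\mathsf{Qu}}
\newcommand{\Hyb}{\mathsf{Hyb}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
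\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\newterm}[1]{\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\GL}{GL}

\title{Universal Dilations and the Characterization\\[2pt] of Classical and Quantum Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite-dimensional, locally tomographic probabilistic theories in which every state has a universal dilation.
Apart from the trivial theory, \emph{there are exactly three}: stochastic matrices, quantum channels, and channels between arbitrary finite-dimensional C*-algebras.
The axiom is a semicartesian counterpart of the existence of conditionals, and it does not mention copying, pure states or reversible transformations.
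The proof rests on a more general criterion: a theory with teleportation is C*-algebraic if and only if every operation has nonnegative trace on every face that it preserves.
The recent derivation of quantum theory from purification follows as a special case.
\end{abstract}

\tableofcontents

\section{Introduction}

Categorical probability derives theorems of probability from axioms on the flow of information.
In Markov categories, the strongest of the usual axioms is the existence of conditionals~\cite{fritz}.
Conditionals are defined with copy maps and are therefore unavailable in quantum theory.
Fritz, Gonda, Houghton-Larsen, Lorenzin, Perrone and Stein~\cite[Section~4]{dilations} suggested that semicartesian categories and \newterm{dilations} might suffice as a foundation, and might cover the quantum case as well.
They observe that conditionals and Stinespring's theorem both produce dilations with a universal property.
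Houghton-Larsen had established a strong form of this property for stochastic matrices and for quantum channels~\cite[Theorems~2.4.6 and~2.4.11]{hl}.

This leaves open how much such an axiom says.
It could hold in a wide range of theories, among which classical and quantum probability happen to be the familiar ones.
We show that for finite-dimensional, locally tomographic theories the opposite is true.
Our main result is that \newterm{every state has a universal dilation if and only if the theory is trivial, classical, quantum, or the theory of all finite-dimensional C*-algebras} (Theorem~\ref{thm:main}).
Matrix algebras, their tensor products, complete positivity and the existence of purifications are thus consequences of one information flow axiom, which classical probability also satisfies.

The closest earlier results start from \emph{purification}.
Chiribella, D'Ariano and Perinotti postulated that every state is a marginal of a pure state, unique up to reversible transformations of the environment~\cite{cdp}, and derived quantum theory from this together with local tomography and three more postulates~\cite{cdp2}.
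Nakahira recently removed the three extra postulates~\cite{nakahira}.
His proof uses reversible dilations to show that state cones are homogeneous, and then applies a theorem of Barnum, Ududec and van de Wetering~\cite{buw} that requires transitivity on pure states.
The categorical reconstructions of Selby, Scandolo and Coecke~\cite{ssc} and of Tull~\cite{tull} also postulate forms of purification, along with a dagger structure.
Winczewski et al.~\cite{cep} proposed to drop purity and keep only the property that one dilation generates all others, and they found that non-signalling boxes satisfy their postulate.
Our result shows that purity can be dropped nonetheless, provided that the environment is allowed an input of its own.
Purification in the sense of~\cite{cdp} implies the hypotheses of our general criterion, so we also recover Nakahira's theorem on it, with no assumption on reversible transformations (Corollary~\ref{cor:purification}).

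Without purification, the only symmetries at hand are the permutations of identical systems, and the proof is built on them.
Universal dilations turn every face of a state cone into a system with a dual, so that the trace of an operation on an invariant face is nonnegative.
We apply this to the face generated by a uniformly random permutation of $N$ systems.
Nonnegativity of the resulting character of $S_N$ forces this face to be very large.
Invariant theory and Tannaka duality then produce a reductive group that acts transitively on the interior of the state cone.
Recovering a group from the permutation symmetry of a tensor category is an idea of Doplicher and Roberts~\cite{dr}.
Here the required semisimplicity is not given and has to be deduced from convexity.

\subsection{Summary of the paper}

\begin{itemize}
\item Section~\ref{sec:background} defines probabilistic theories and universal dilations.

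\item Section~\ref{sec:traces} shows that universal dilations imply \newterm{teleportation} and \newterm{trace positivity} (Proposition~\ref{prop:universal}), and verifies the axiom in the three theories (Proposition~\ref{prop:examples}).

\item Section~\ref{sec:perm} contains the main argument.
Proposition~\ref{prop:growth} bounds the size of the face generated by the permutations from below, Proposition~\ref{prop:nondeg} shows that its trace form is nondegenerate, and Theorem~\ref{thm:homogeneous} deduces that state cones are homogeneous.

\item Section~\ref{sec:algebras} constructs the C*-algebras.
Theorem~\ref{thm:criterion} is the general criterion and Theorem~\ref{thm:main} is the classification.
\end{itemize}
Figure~\ref{fig:implications} shows how the axioms are related.

\begin{figure}[ht]
\[
\begin{array}{ccccc}
\text{universal dilations} & \overset{\ref{prop:universal}}{\Longrightarrow} &
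\begin{array}{c}\text{teleportation and}\\ \text{trace positivity}\end{array}
& \overset{\ref{cor:purification}}{\Longleftarrow} & \text{purification} \\[10pt]
\Big\Updownarrow \, {\scriptstyle\ref{thm:main}} && \Big\Updownarrow \, {\scriptstyle\ref{thm:criterion}} && \\[8pt]
\text{trivial, } \Cl,\ \Qu \text{ or } \Hyb & \Longrightarrow & \text{full subtheory of } \Hyb &&
\end{array}
\]
\caption{Properties of a probabilistic theory, up to equivalence. The labels refer to the statements proving the implications.}
\label{fig:implications}
\end{figure}

\subsubsection*{Prerequisites for reading}

We use duals and traces in symmetric monoidal categories, elementary convex geometry, and standard facts on Lie algebras and completely positive maps.
Section~\ref{sec:perm} needs some classical invariant theory and Tannaka duality, which we state where they are used.
No earlier reconstruction theorem is assumed.

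\subsection{Probabilistic theories and universal dilations}
\label{sec:background}

A symmetric monoidal category is \newterm{semicartesian} if its unit $I$ is terminal.
We write $\del_X \colon X \to I$ for the unique morphism, and call morphisms $I \to X$ \newterm{states}.
The following is the case of states in~\cite[Definition~2.4.1]{hl}.

\begin{definition}\label{def:universal}
Let $p \colon I \to X$ be a state in a semicartesian category.
A \newterm{two-sided dilation} of $p$ is a morphism $\pi \colon D \to X \otimes Y$ with
\[
(\id_X \otimes \del_Y) \circ \pi = p \circ \del_D .
\]
For $D = I$ we simply call it a \newterm{dilation}.
A dilation $\kappa \colon I \to X \otimes E$ is \newterm{universal} if for every two-sided dilation $\pi$ there is a unique $g \colon E \otimes D \to Y$ with
\begin{equation}\label{eq:factor}
\pi = (\id_X \otimes g) \circ (\kappa \otimes \id_D).
\end{equation}
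It is \newterm{one-sidedly complete} if some such $g$ exists whenever $D = I$.
\end{definition}

In words, if the input $D$ has no influence on $X$, then $X$ can be prepared in advance, together with a fixed memory $E$ from which $Y$ is produced once $D$ is known.

\begin{example}[Conditionals]
In a Markov category, let $\kappa$ be $p$ followed by the copy map.
Then~\eqref{eq:factor} says precisely that $g$ is a conditional of $\pi$ given $X$.
For stochastic matrices, $g$ becomes unique once the second copy is restricted to the support of $p$.
In quantum theory, the corresponding factorization is an instance of the theorem that semicausal operations are semilocalizable~\cite{esw}.
\end{example}

The semicartesian categories that we classify arise as follows.

\begin{definition}\label{def:theory}
A \newterm{probabilistic theory} is a symmetric monoidal category $\cP$, with objects called \newterm{systems} and morphisms called \newterm{operations}, together with a faithful strong symmetric monoidal functor $X \mapsto V_X$ into nonzero finite-dimensional real vector spaces, such that:
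\begin{enumerate}
\item Each $\cP(X,Y)$ is a closed convex cone spanning $\Hom(V_X,V_Y)$, and $\cP(I,I) = \R_+$.
\item Each $X$ is equipped with an element $u_X$ of the interior of $\cP(X,I)$, where $u_I = 1$ and $u_{X \otimes Y} = u_X \otimes u_Y$.
\end{enumerate}
A \newterm{channel} is an operation $f \colon X \to Y$ with $u_Y f = u_X$.
\end{definition}

Channels form a semicartesian category with $\del_X = u_X$, and states and dilations are always taken in this category.
The identification $V_{X \otimes Y} = V_X \otimes V_Y$ is \newterm{local tomography}; see~\cite[Appendix~C]{soltani} for its equivalence with the operational formulation.
We write $C_X = \cP(I,X)$ for the \newterm{state cone} and call the elements of $\cP(X,I)$ \newterm{effects}.
We do not assume that every positive functional is an effect.
Since states and effects span and pair nonnegatively, all the cones $\cP(X,Y)$ are pointed, and $u_X$ is strictly positive on $C_X \setminus \{0\}$.

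A \newterm{full subtheory} is a full subcategory containing $I$ and closed under $\otimes$.
An \newterm{equivalence} of theories is a symmetric monoidal equivalence that is linear on operations and preserves the $u_X$.
A theory is \newterm{trivial} if every $V_X$ is one-dimensional.

\begin{example}[The three theories]
The systems of $\Hyb$ are the nonzero finite-dimensional C*-algebras $M$.
The space $V_M$ consists of the Hermitian functionals on $M$, operations are the duals of completely positive maps, and $u_M$ is evaluation at $1$.
The commutative algebras form a full subtheory $\Cl$, whose channels are the stochastic matrices.
The matrix algebras form a full subtheory $\Qu$, whose channels are the quantum channels.
\end{example}

In any of our cones, $a \le b$ means that $b - a$ lies in the cone.
The \newterm{face generated by} $a$ consists of all $b$ with $0 \le b \le ca$ for some $c > 0$.
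Every face $F$ is generated by each point $a$ of its relative interior.
Its span $V_F$ consists of the vectors $v$ such that $a \pm \varepsilon v \ge 0$ for some $\varepsilon > 0$.

\section{Teleportation and trace positivity}
\label{sec:traces}

In this section we extract from universal dilations the two properties on which the rest of the proof depends.

\subsection{Factorization of operations}

\begin{lemma}\label{lem:faces}
\begin{enumerate}
\item If the $X$-marginal of $\tau \in C_{X \otimes Y}$ lies in a face $F$, then $\tau \in V_F \otimes V_Y$.
\item If $a$ and $b$ lie in the relative interiors of cones $F$ and $G$, then $a \otimes b$ lies in the relative interior of the cone generated by the products $a' \otimes b'$ with $a' \in F$ and $b' \in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), every effect $e$ satisfies $e \le c u_Y$ for some $c$.
Hence $(\id \otimes e)\tau \in F$, and effects span.
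For (ii), take $c$ large in the identity $c^2 a \otimes b - a' \otimes b' = (ca - a') \otimes cb + a' \otimes (cb - b')$.
\end{proof}

The next lemma passes from channels to arbitrary operations.

\begin{lemma}\label{lem:factor}
In a nontrivial theory, let $p$ be a state of $X$ generating the face $F$, and let $\kappa \colon I \to X \otimes E$ be a dilation of $p$.
Suppose that every two-sided dilation of $p$ with a given input $D$ factors as in~\eqref{eq:factor}.
Then every operation $x \colon D \to X \otimes Y$ with image in $V_F \otimes V_Y$ equals $(\id_X \otimes g)(\kappa \otimes \id_D)$ for some operation $g$.
\end{lemma}
\begin{proof}
The marginal $(\id \otimes u_Y)x$ lies in $V_F \otimes V_D^*$.
By Lemma~\ref{lem:faces}(ii), we may rescale $x$ so that $r = p\, u_D - (\id \otimes u_Y)x$ is an operation.

Choose a system with two distinct states $\gamma_0, \gamma_1$.
A small perturbation of $u/2$ gives an effect $e \le u$ with $e(\gamma_0) < e(\gamma_1)$.
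By the law of large numbers, suitable sums of tensor products of $e$ and $u - e$ are effects $e_n \le u^{\otimes n}$ with $e_n(\gamma_0^{\otimes n}) \to 0$ and $e_n(\gamma_1^{\otimes n}) \to 1$.
For a fixed state $\beta$ of $Y$, the channel
\[
x \otimes \gamma_1^{\otimes n} + r \otimes \beta \otimes \gamma_0^{\otimes n}
\]
is a two-sided dilation of $p$, so it factors through a channel $g_n$.
The operations $g_n' = (\id_Y \otimes e_n) g_n$ satisfy $u g_n' \le u$ and are therefore bounded.
Since $(\id \otimes g_n')(\kappa \otimes \id) \to x$, any limit point of the $g_n'$ is as required.
\end{proof}

\subsection{Faces are systems}

\begin{definition}
\begin{enumerate}
\item A theory has \newterm{teleportation} if for every $X$ there are a system $E$, an element $\eta \in C_{X \otimes E}$ and an effect $\epsilon$ on $E \otimes X$ with $(\id_X \otimes \epsilon)(\eta \otimes \id_X) = \id_X$.
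\item A theory is \newterm{trace positive} if $\tr(f|_{V_F}) \ge 0$ for every operation $f \colon X \to X$ and every face $F$ of $C_X$ with $f(F) \subseteq F$.
\end{enumerate}
\end{definition}

The first property is conclusive teleportation, as studied in~\cite{teleport}.

\begin{proposition}\label{prop:universal}
Suppose that every state has a universal dilation.
Then:
\begin{enumerate}
\item Every system has a dual.
\item For every nonzero face $F$ of $C_X$, there is an injective operation $i \colon K \to X$ with $i(C_K) = F$, through which every operation with image in $V_F$ factors.
\item The theory has teleportation and is trace positive.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that the theory is nontrivial.
Let $p$ generate $F$, and let $\kappa \in V_F \otimes V_E$ be its universal dilation.
We first show that the tensor $\kappa$ is nondegenerate.
By Lemma~\ref{lem:factor} with $D = Y = I$, the map $V_E^* \to V_F$, $\lambda \mapsto (\id \otimes \lambda)\kappa$, is onto.
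Suppose that $\lambda$ is in its kernel.
For distinct states $\gamma_0,\gamma_1$ of some system and small $\varepsilon > 0$, the two channels
\[
\gamma_0 \circ (u_E/2 \pm \varepsilon\lambda) + \gamma_1 \circ (u_E/2 \mp \varepsilon\lambda)
\]
produce the same dilation from $\kappa$.
They are equal by uniqueness, so $\lambda = 0$.
\begin{enumerate}
\item Take $F = C_X$ and apply Lemma~\ref{lem:factor} to $x = \id_X$.
This gives an effect $\epsilon$ with $(\id \otimes \epsilon)(\kappa \otimes \id) = \id_X$.
Since $\kappa$ is nondegenerate, $\epsilon$ is its inverse tensor, and the other snake equation holds too.
\item Let $K$ be a dual of $E$.
Then $\kappa$ corresponds to an operation $i \colon K \to X$ that is a linear isomorphism onto $V_F$.
An operation $x \colon D \to X$ with image in $V_F$ arises from an effect on $E \otimes D$ by Lemma~\ref{lem:factor}.
This effect corresponds to an operation $x' \colon D \to K$ with $i x' = x$.
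The case $D = I$ gives $i(C_K) = F$.
\item Teleportation follows from (i).
If $f(F) \subseteq F$, then $f i = i f'$ for an operation $f' \colon K \to K$.
Hence $\tr(f|_{V_F}) = \tr(f')$, which is a categorical trace and thus lies in $\cP(I,I) = \R_+$. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:examples}
Every full subtheory of $\Hyb$ has teleportation and is trace positive.
In each of $\Cl$, $\Qu$ and $\Hyb$, every state has a universal dilation.
\end{proposition}
\begin{proof}
For $M = \bigoplus_j M_{n_j}(\C)$, identify functionals with elements of $M$ using the trace.
The sum $\eta_M \in M \otimes M$ of the unnormalized maximally entangled projectors of the blocks makes $M$ its own dual.
The faces of $C_M$ are the positive cones of the corners $K = eMe$ for projections $e$.
An operation preserving such a face restricts to an operation on $K$, whose trace is nonnegative because $K$ has a dual in $\Hyb$.

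Now let $p$ be a state with support $e$, and obtain $\kappa \in M \otimes K$ by conjugating the first factor of $\eta_K$ with $p^{1/2}$.
This is a dilation of $p$.
A two-sided dilation $\pi$ takes values in $K \otimes Y$ by Lemma~\ref{lem:faces}(i), and conjugation with $p^{1/2}$ is an invertible operation on $K$.
By duality, \eqref{eq:factor} holds for a unique operation $g$.
Discarding $Y$ and using the nondegeneracy of $\kappa$ shows that $g$ is a channel.
Finally, corners of commutative algebras are commutative, and corners of matrix algebras are matrix algebras.
\end{proof}

\begin{example}[One-sided dilations are not enough]\label{ex:max}
Take as systems all closed, pointed, spanning cones with an interior point $u$ of the dual cone, with all positive maps as operations and the maximal tensor product.
Let $p$ generate the face $F$.
A dilation of $p$ with environment $Y$ is a positive map $C_Y^* \to F$ sending $u_Y$ to $p$.
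By transposition, this is the same as a channel $F^* \to Y$, where $u_{F^*} = p$.
So Definition~\ref{def:universal} is satisfied for $D = I$, although arbitrary cones occur.
\end{example}

\begin{example}[Teleportation is not enough]\label{ex:separable}
Let systems be pairs of matrix algebras, with $V$ the tensor product of the two spaces of Hermitian matrices.
Let operations be sums of tensor products of two completely positive maps.
This theory has teleportation, and its states are the separable ones.
On a pair of qubits with Bloch vectors $a$ and $b$, the functional $1 - a_1 b_1 - a_2 b_2$ exposes the face generated by the product states with $a = b$ on the equator.
This face spans the trigonometric polynomials of degree at most two.
Rotating both qubits by $2\pi/3$ preserves it and has trace $1 + 2\cos(2\pi/3) + 2\cos(4\pi/3) = -1$.
\end{example}

\subsection{Splitting idempotents}

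\begin{lemma}\label{lem:split}
A trace positive theory with teleportation is a full subtheory of a trace positive theory in which every system has a dual and every nonzero idempotent operation splits.
\end{lemma}
\begin{proof}
Take as systems the pairs $(X,q)$ with $q$ a nonzero idempotent operation, with vector space $qV_X$ and discard map $u_X q$.
The operations $(X,q) \to (Y,q')$ are those with $f = q'fq$.
The conditions of Definition~\ref{def:theory} are inherited.
Given teleportation data for $X$, the operation $q = (\epsilon \otimes \id_E)(\id_E \otimes \eta)$ is idempotent and $(E,q)$ is dual to $X$.
Retracts of $X$ then have duals as well.

Let $f = qfq$ preserve a face $F$ of $qC_X$, and let $\hat F$ be the face of $C_X$ generated by $F$.
If $0 \le b \le a$ with $a \in F$, then $fb$ and $f(a-b)$ lie in $qC_X$ and have their sum in $F$.
Thus $f(\hat F) \subseteq F$, and $\tr(f|_{V_F}) = \tr(f|_{V_{\hat F}}) \ge 0$.
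\end{proof}

\emph{From now until Section~\ref{sec:theorems}, $\cP$ is a trace positive theory with duals in which nonzero idempotents split.}
Duals have three consequences that we use repeatedly.
Partial traces of operations are operations.
The cone $\cP(X,Y)$ is isomorphic to $C_{X^* \otimes Y}$, in such a way that composing with fixed operations acts by operations.
Finally, for a linear map $f \colon V_X \to V_Y$,
\begin{equation}\label{eq:cp}
f \text{ is an operation} \quad \Longleftrightarrow \quad (\id_{X^*} \otimes f)(C_{X^* \otimes X}) \subseteq C_{X^* \otimes Y},
\end{equation}
as one sees by evaluating on the unit of the duality.

\section{Random permutations and homogeneity}
\label{sec:perm}

Fix a system $X$ and write $V = V_X$, $C = C_X$ and $d = \dim V$.
Our goal is to find invertible operations that act transitively on the interior of $C$.

\subsection{The face generated by the permutations}

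For a closed, pointed, spanning cone $C'$, let $\cZ(C')$ be the algebra of linear maps that act by a scalar on each extreme ray.
The following facts are standard.

\begin{lemma}\label{lem:centre}
\begin{enumerate}
\item $\cZ(C')$ is commutative and spanned by orthogonal idempotents $z_1, \dots, z_k$ with sum $1$.
These preserve $C'$, and $\cZ(z_iC') = \R$.
\item If $z$ and $c - z$ preserve $C'$ for some $c \in \R$, then $z \in \cZ(C')$.
\item Every connected group of automorphisms of $C'$ commutes with $\cZ(C')$.
\end{enumerate}
\end{lemma}
\begin{proof}
A basis of extremal vectors diagonalizes $\cZ(C')$, and we let the $z_i$ be its minimal idempotents.
Each extreme ray lies in the image of one $z_i$ and is annihilated by the others.
So the $z_i$ preserve $C'$, and elements of $\cZ(z_iC')$ extend by zero to elements of $\cZ(C')$, which proves (i).
In (ii), we have $0 \le za \le ca$ for every extremal $a$.
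For (iii), automorphisms permute the finitely many $z_i$.
\end{proof}

\begin{definition}
Let $P_N \colon X^{\otimes N} \to X^{\otimes N}$ be the average of the $N!$ permutations of the factors.
Let $R_N$ be the face of $\cP(X^{\otimes N}, X^{\otimes N})$ generated by $P_N$, and let $\cR_N = \cR_N(X)$ be its span.
For $\rho \in V$, put
\[
W(\rho) = \operatorname{span}\bigl\{ (\id_V \otimes w)\, x\, \rho^{\otimes N} \;:\; N \ge 1,\ x \in \cR_N,\ w \in (V^*)^{\otimes (N-1)} \bigr\} \subseteq V .
\]
\end{definition}

The face $R_N$ describes what an environment can learn about, or do to, a uniformly random permutation.
In $\Cl$ it contains the permutations that are controlled by the input.
In $\Qu$ it contains the conjugations by linear combinations of permutations.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item The $\cR_N$ are algebras that contain the permutations, and the family $(\cR_N)$ is closed under tensor products and partial traces.
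\item The algebra $P_N \cR_N P_N$ is commutative.
\item If $\rho \in C$ generates the face $F$, then $W(\rho) \subseteq V_F$.
\item $\cR_N(X \otimes Y) \subseteq \cR_N(X) \otimes \End(V_Y^{\otimes N})$ for every $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Composition, tensor product and partial trace are monotone on operations, and they take permutations to positive multiples of permutations.
\item If $0 \le x \le cP_N$, then $P_N x P_N$ and $cP_N - P_N x P_N$ preserve the cone $P_N C_{X^{\otimes N}}$ in $\Sym^N V$.
Apply Lemma~\ref{lem:centre}.
\item If $0 \le x \le cP_N$ and $w$ is an effect, then $0 \le (\id \otimes w)x\rho^{\otimes N} \le c\, w(\rho^{\otimes (N-1)})\, \rho$.
\item Let $0 \le x \le c\sum_\sigma \sigma \otimes \sigma$, and let $\beta$ be a state and $e$ an effect of $Y^{\otimes N}$.
Then $(\id \otimes e)x(\id \otimes \beta) \le c \sum_\sigma e(\sigma\beta)\,\sigma$, so this operation lies in $R_N$.
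The pairs $(\beta,e)$ span the dual of $\End(V_Y^{\otimes N})$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Trace positivity forces the face to be large}

If $R_N$ contained only mixtures of permutations, then $W(\rho)$ would be the line through $\rho$.
The next result rules this out, and it is the only place where trace positivity is used.

\begin{proposition}\label{prop:growth}
The set $U = \{\rho \in V : W(\rho) = V\}$ is nonempty, Zariski open, and disjoint from the boundary of $C$.
\end{proposition}
\begin{proof}
The set $U$ is defined by the nonvanishing of one of a family of determinants, and it avoids the boundary by Lemma~\ref{lem:R}(iii).
We show that it is nonempty.
Recall that the $N$-th symmetric power of an $m$-dimensional space has dimension at most $(N+1)^m$.

Let $\chi$ be the character of $S_N$ acting on $\cR_N$ by multiplication from the right.
This is an action by operations that preserve a face of a state cone, so
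\[
\chi(\sigma) \ge 0 \qquad \text{for all } \sigma \in S_N .
\]
Write $\E$ for the average over $S_N$.
We consider three moments of $\chi$.
\begin{itemize}
\item The first moment is the dimension of the invariants: $\E\chi = \dim \cR_N P_N$.

\item The second moment is the dimension of the commutant of the action.
Left multiplications belong to this commutant, so $\E\chi^2 \ge \dim \cR_N$.
If the irreducible constituents of $V^{\otimes N} \otimes \C$ have dimensions $f_\lambda$ and multiplicities $m_\lambda$, then the span of the permutations has dimension $\sum f_\lambda^2$.
Moreover, $\sum f_\lambda m_\lambda = d^N$ and $\sum m_\lambda^2 = \dim \Sym^N(\End V)$.
The Cauchy--Schwarz inequality gives
\[
\E\chi^2 \ge \sum_\lambda f_\lambda^2 \ge d^{2N} (N+1)^{-d^2}.
\]

\item The third moment is the dimension of the invariants in $\cR_N^{\otimes 3}$.
Now $\cR_N$ is a subrepresentation of $V^{\otimes N} \otimes (V^*)^{\otimes N}$, where $S_N$ acts on the second factor only.
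Hence
\[
\E\chi^3 \le d^{3N} \dim \Sym^N\bigl((V^*)^{\otimes 3}\bigr) \le d^{3N} (N+1)^{d^3}.
\]
\end{itemize}
Since $\chi$ is nonnegative, we have $(\E\chi^2)^2 \le \E\chi \cdot \E\chi^3$, and therefore
\begin{equation}\label{eq:lower}
\dim \cR_N P_N \ge d^N (N+1)^{-2d^2 - d^3}.
\end{equation}

On the other hand, let $m = \max_\rho \dim W(\rho)$.
For $x \in \cR_N$, every contraction of $x\rho^{\otimes N}$ that leaves one factor free lies in $W(\rho)$, so $x\rho^{\otimes N} \in W(\rho)^{\otimes N}$.
An element of $\cR_N P_N$ is determined by its values on a basis of $\Sym^N V$ consisting of powers $\rho^{\otimes N}$.
Thus $\dim \cR_N P_N \le (N+1)^d m^N$.
Comparing with~\eqref{eq:lower} for $N \to \infty$ gives $m = d$.
\end{proof}

\subsection{Nondegeneracy of the trace form}

We need two classical facts about polynomial invariants of $\GL(V)$ on a finite direct sum of mixed tensor spaces~\cite{pv}.
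They form a finitely generated algebra (Hilbert), and they are spanned by complete contractions (the first fundamental theorem).
Choosing an invariant of extremal degree ratio, as we do below, is in the spirit of Kempf's theory of instability~\cite{kempf}.

\begin{proposition}\label{prop:nondeg}
The bilinear form $(x,y) \mapsto \tr(xy)$ is nondegenerate on every $\cR_n$.
\end{proposition}
\begin{proof}
Let $\cN_n \subseteq \cR_n$ be the kernel of the form.
It is an ideal, and $\cN_n \otimes \id \subseteq \cN_{n+1}$ because the $\cR_n$ are closed under partial traces.
The main step is to show that
\begin{equation}\label{eq:radical}
x \rho^{\otimes n} = 0 \qquad \text{for all } x \in \cN_n \text{ and } \rho \in V .
\end{equation}
Suppose that this fails for some $x$, which we now fix.

Consider the $\GL(V)$-invariant polynomials $f(y,\rho,w_1,\dots,w_d)$ in variables $y \in \End(V^{\otimes n})$, $\rho \in V$ and $w_i \in V^*$.
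We grade them by the degree $j$ in $y$ and the total degree $k$ in the $w_i$.
Invariance under scalars makes the degree in $\rho$ equal to $k$.
By the first fundamental theorem and Lemma~\ref{lem:R}(i), if $f$ has bidegree $(j,k)$, then $f(x,\rho,w)$ is a linear combination of terms
\begin{equation}\label{eq:terms}
(w_{i_1} \otimes \dots \otimes w_{i_k})\, z\, \rho^{\otimes k}, \qquad z \in \cR_k .
\end{equation}
Say that $f$ \emph{survives} if $f(x,\cdot,\cdot)$ is not identically zero.
No invariant of bidegree $(j,0)$ with $j \ge 1$ survives, since its value is $\tr(xz)$ for some $z \in \cR_n$.
By the choice of $x$, some invariant of bidegree $(1,n)$ survives.

Choose finitely many nonconstant bihomogeneous generators, and let $s$ be the largest ratio $j/k$ among those that survive.
A surviving invariant of bidegree $(j,k)$ contains a monomial in the generators all of whose factors survive.
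It therefore satisfies
\begin{equation}\label{eq:slope}
j \le sk .
\end{equation}
In particular $s > 0$.
Let $f$ be a surviving generator of bidegree $(j,k)$ with $j = sk$.
As $k \ge 1$, some gradient $\xi = \partial f / \partial w_i$ does not vanish identically at $y = x$.
It is an equivariant polynomial map with values in $V$, of bidegree $(j,k-1)$.
Write $D\xi$ for its derivative with respect to $\rho$.
For each $l$, the invariant $w_l(D\xi \cdot \xi)$ has bidegree $(2j,2k-1)$, which violates~\eqref{eq:slope}.
So none of these invariants survives.

Now set $y = x$, and fix a basis $w_1,\dots,w_d$ of $V^*$ for which $\xi$ is a nonzero polynomial vector field on $V$.
We have shown that $D\xi \cdot \xi = 0$.
Hence $\xi$ is constant along its integral curves, which are therefore straight lines:
\[
\xi(\rho + t\xi(\rho)) = \xi(\rho).
\]
This holds for small $t$, and thus for all $t$ because both sides are polynomial.
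By~\eqref{eq:terms}, we also have $\xi(\rho) \in W(\rho)$ for all $\rho$.

Choose $\rho \in C$ with $v = \xi(\rho) \neq 0$.
The set of $t \in \R$ with $\rho + tv \in C$ is closed.
It is also open, since by Lemma~\ref{lem:R}(iii) the vector $v = \xi(\rho + tv)$ lies in the span of the face generated by $\rho + tv$.
So the closed pointed cone $C$ contains a line, which is impossible.
This proves~\eqref{eq:radical}.

Finally, let $x \in \cN_n$ and $\rho \in U$.
The space $V$ is spanned by vectors $v = (\id \otimes w)y\rho^{\otimes N}$ with $y \in \cR_N$.
For $n$ such vectors, $x(v_1 \otimes \dots \otimes v_n)$ is a contraction of $z\rho^{\otimes M}$, where $z = (x \otimes \id)\,\sigma\,(y_1 \otimes \dots \otimes y_n)$ for a permutation $\sigma$.
Since $z \in \cN_M$, it vanishes by~\eqref{eq:radical}.
Hence $x = 0$.
\end{proof}

\subsection{A transitive group of operations}

We use Tannaka duality in the following form.

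\begin{theorem}[{\cite{dm}; see also \cite{derksen}}]\label{thm:tannaka}
Let $L$ be a finite-dimensional complex vector space.
For $N \ge 0$, let $\mathcal{S}_N \subseteq \End(L^{\otimes N})$ be subalgebras that contain the permutations, are closed under tensor products and partial traces, and have nondegenerate trace forms.
Then
\[
\Gamma = \{ g \in \GL(L) : g^{\otimes N} \text{ commutes with } \mathcal{S}_N \text{ for all } N \}
\]
is a reductive group, possibly disconnected, and its commutant on $L^{\otimes N}$ is $\mathcal{S}_N$.
\end{theorem}

To match this with the usual statement, note that the $\mathcal{S}_N$ define a rigid symmetric category on the mixed tensor powers of $L$.
Its additive and idempotent completion has endomorphism algebras with nondegenerate trace forms.
These algebras are semisimple, so the completion is a semisimple abelian category~\cite[Lemma~2]{jannsen}.
The inclusion into vector spaces is a fibre functor, and \cite[Theorem~2.11 and Proposition~2.23]{dm} apply.

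\begin{theorem}\label{thm:homogeneous}
For every system $X$ there is a Lie subalgebra $\fg_X \subseteq \End(V_X)$ such that:
\begin{enumerate}
\item $V_X \otimes \C$ is a completely reducible $\fg_X$-module.
\item The group $G_X$ generated by $\exp \fg_X$ consists of operations.
\item $G_X$ acts transitively on the interior of $C_X$, and $\fg_X \rho = V_X$ for every interior point $\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:R}(i) and Proposition~\ref{prop:nondeg}, Theorem~\ref{thm:tannaka} applies to the algebras $\cR_N \otimes \C$.
The resulting group $\Gamma$ contains the scalars and is stable under complex conjugation.
Its Lie algebra is therefore the complexification of a real Lie algebra $\fg_X \subseteq \End(V)$.
\begin{enumerate}
\item This holds because $\Gamma$ is reductive.

\item For $g \in G_X$ we have $W(g\rho) = gW(\rho)$, so $G_X$ preserves $U$.
The orbit of a point of $U \cap C$ is connected and avoids the boundary of $C$ by Proposition~\ref{prop:growth}, so it stays in $C$.
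As $U \cap C$ is dense in $C$, the group $G_X$ preserves $C$.

This applies to every system.
By Lemma~\ref{lem:R}(iv) and symmetry, $\id \otimes \fg_X \subseteq \fg_{X^* \otimes X}$.
Hence $\id \otimes g$ preserves $C_{X^* \otimes X}$ for all $g \in G_X$, and $g$ is an operation by~\eqref{eq:cp}.

\item Suppose that $\Gamma$ has a nonconstant invariant rational function on $V \otimes \C$, and write it as a quotient of coprime polynomials.
These two polynomials are linearly independent and transform under $\Gamma$ by the same character.
Since $\Gamma$ contains the scalars, they are homogeneous of the same degree $N$.
By duality and complete reducibility, a one-dimensional representation occurs twice in $\Sym^N V \otimes \C$.
But the commutant of $\Gamma$ on this space is $P_N \cR_N P_N \otimes \C$, which is commutative by Lemma~\ref{lem:R}(ii).

So all invariant rational functions are constant.
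By Rosenlicht's theorem that rational invariants separate generic orbits~\cite{pv}, the group $\Gamma$ has a Zariski open orbit.
This orbit meets the interior of $C$ in some $\rho$.
Then $\fg_X\rho = V$, so $G_X\rho$ is open.

The group $G_X$ acts by isometries of the Thompson metric
\[
\delta(\rho,\rho') = \log \min \{ c : \rho \le c\rho' \text{ and } \rho' \le c\rho \},
\]
which induces the usual topology on the interior of $C$.
An open orbit contains a ball of one fixed radius around each of its points, so it is also closed in the interior.
By connectedness it is the whole interior. \qedhere
\end{enumerate}
\end{proof}

\section{From homogeneous cones to C*-algebras}
\label{sec:algebras}

That local tomography selects complex quantum theory among Jordan-algebraic theories is well known~\cite{bw}.
We give a direct Lie-algebraic argument instead, which constructs the algebras compatibly with all tensor products.

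\subsection{Generators of invertible operations}

The operations $X \to X$ whose inverses are operations form a closed subgroup $H_X$ of $\GL(V_X)$.
Its Lie algebra $\fh_X$ contains $\fg_X$ and the scalars, and
\[
\fh_X \otimes 1 + 1 \otimes \fh_Y \subseteq \fh_{X \otimes Y}.
\]
There is also an upper bound.
It generalizes the first-order constraints on qubit interactions in~\cite{torre}, and two-sided perturbations of the identity are exponentiated in a similar way in~\cite{nakahira}.

\begin{lemma}\label{lem:slice}
$\fh_{X \otimes Y} \subseteq \fh_X \otimes \fh_Y$.
\end{lemma}
\begin{proof}
Let $h \in \fh_{X \otimes Y}$, and let $\beta$ be a state and $e$ an effect of $Y$ with $e(\beta) = 1$.
The maps $f_t = (\id \otimes e)\exp(th)(\id \otimes \beta)$ are operations for all real $t$, and $f_0 = \id$.
Thus $\exp(tf_0') = \lim_n (f_{t/n})^n$ is an operation for all real $t$, which means that
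\[
f_0' = (\id \otimes e)h(\id \otimes \beta) \in \fh_X .
\]
Such pairs $(\beta,e)$ span the dual of $\End(V_Y)$, so $h \in \fh_X \otimes \End(V_Y)$.
By symmetry, also $h \in \End(V_X) \otimes \fh_Y$.
\end{proof}

Call a system \newterm{irreducible} if $\cZ(C_X) = \R$, and write $\fh_X^\C = \fh_X \otimes \C$.

\begin{lemma}\label{lem:sectors}
\begin{enumerate}
\item The minimal idempotents $z_i$ of $\cZ(C_X)$ are operations.
They split as irreducible systems $X_i$ with $C_X = \bigoplus_i C_{X_i}$.
\item If $X$ is irreducible, then $\fh_X^\C$ acts irreducibly on $V_X \otimes \C$.
\item If $X$ and $Y$ are irreducible, then so is $X \otimes Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that for every system $Y$, a linear map $z$ commuting with $\fg_Y$ lies in $\cZ(C_Y)$.
For an interior point $\rho$ and small $\varepsilon > 0$, we have $(1 \pm \varepsilon z)\rho \in C_Y$.
Applying $G_Y$ and using transitivity shows that $1 \pm \varepsilon z$ preserve $C_Y$, so Lemma~\ref{lem:centre}(ii) applies.
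\begin{enumerate}
\item Each $z_i$ commutes with $\fh_X$ by Lemma~\ref{lem:centre}(iii).
By Lemma~\ref{lem:slice}, $\id \otimes z_i$ then commutes with $\fh_{X^* \otimes X}$.
It is thus an idempotent of $\cZ(C_{X^* \otimes X})$ and preserves that cone.
Now use~\eqref{eq:cp} and Lemma~\ref{lem:centre}(i).
\item The commutant of $\fg_X$ consists of scalars, and the module is completely reducible.
\item The algebra $\cZ(C_{X \otimes Y})$ commutes with $\fh_X \otimes 1$ and $1 \otimes \fh_Y$, so it consists of scalars by (ii). \qedhere
\end{enumerate}
\end{proof}

A complex linear Lie algebra that acts irreducibly is reductive, and its centre consists of scalars~\cite[\S 19.1]{humphreys}.
For irreducible $X$, the algebra $\fh_X^\C$ is therefore the direct sum of $\C$ and of simple ideals.

\subsection{Irreducible systems are quantum}

For irreducible $X$ and $Y$ and a simple ideal $\ft$ of $\fh_Y^\C$, put
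\[
\cA(X,\ft) = \{ a \in \End(V_X \otimes \C) : a \otimes \ft \subseteq \fh_{X \otimes Y}^\C \}.
\]

\begin{lemma}\label{lem:algebra}
$\cA(X,\ft)$ is a Lie ideal of $\fh_X^\C$ and a unital associative algebra, isomorphic to $M_n(\C)$ for some $n \ge 1$.
\end{lemma}
\begin{proof}
Write $\cA = \cA(X,\ft)$.
It contains $1$, and it lies in $\fh_X^\C$ by Lemma~\ref{lem:slice}.
The identity $[a' \otimes 1, a \otimes b] = [a',a] \otimes b$ shows that it is a Lie ideal.
The identity $[a \otimes b, a \otimes b'] = a^2 \otimes [b,b']$ and $[\ft,\ft] = \ft$ show that it is closed under squares.
So it is closed under commutators and anticommutators, and hence under products.

As a Lie algebra, $\cA$ is the sum of $\C$ and of simple ideals.
Its Jacobson radical is a nilpotent Lie ideal, so it consists of scalars and must vanish.
Thus $\cA$ is a semisimple algebra with centre $\C$.
\end{proof}

\begin{proposition}\label{prop:quantum}
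Let $X$ and $Y$ be irreducible with $\dim V_X, \dim V_Y \ge 2$, and let $\ft$ be a simple ideal of $\fh_Y^\C$.
Then there is a linear isomorphism of $V_X$ with a space $\Herm_n$ of Hermitian matrices, under which $C_X$ is the positive semidefinite cone, $u_X$ is the trace, and $\cA(X,\ft)$ is the algebra of left multiplications on $\Herm_n \otimes \C = M_n(\C)$.
\end{proposition}
\begin{proof}
We first prove the claim for some $\ft$, and then for all of them.

Let $\fs_i$ and $\ft_j$ be the simple ideals of $\fh_X^\C$ and $\fh_Y^\C$.
Under the adjoint action of $\fh_X^\C \oplus \fh_Y^\C$, the space $\fh_X^\C \otimes \fh_Y^\C$ is the sum of the pairwise nonisomorphic simple modules
\[
\C, \qquad \fs_i \otimes 1, \qquad 1 \otimes \ft_j, \qquad \fs_i \otimes \ft_j .
\]
By Lemma~\ref{lem:slice}, $\fh_{X \otimes Y}^\C$ is a sum of some of these.
A product $\rho \otimes \rho'$ of interior states is interior by Lemma~\ref{lem:faces}(ii), so $\fh_{X \otimes Y}(\rho \otimes \rho') = V_X \otimes V_Y$ by Theorem~\ref{thm:homogeneous}.
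The first three kinds of summand only produce vectors in the proper subspace $V_X \otimes \rho' + \rho \otimes V_Y$.
Hence some $\fs_i \otimes \ft_j$ occurs.
Then $\cA = \cA(X,\ft_j)$ is isomorphic to $M_n(\C)$ with $n \ge 2$, and $\cA = \C \oplus \fs_i$.

Suppose that $\cA$ equals its complex conjugate $\bar\cA$.
Its real part is then $M_n(\R)$ or $M_{n/2}(\mathbb{H})$, and it lies in $\fh_X$.
So $H_X$ contains the compact group $\mathrm{SO}(n)$ or $\mathrm{Sp}(n/2)$ of this algebra.
This group fixes no nonzero vector in the simple module of the algebra, and hence none in $V_X$.
But the average of a state over a compact group of cone automorphisms is a nonzero fixed vector.

Thus $\bar\fs_i \neq \fs_i$, and $\cA$ commutes with $\bar\cA$.
Together they generate $M_n(\C) \otimes \overline{M_n(\C)}$.
The real part of this algebra is $\End(\Herm_n)$, as one sees by letting $a \otimes \bar b$ act by $\rho \mapsto a\rho b^*$.
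Therefore
\[
V_X \cong \Herm_n \otimes L
\]
for a real vector space $L$, with $\cA$ and $\bar\cA$ acting by left and right multiplications on the first factor.
All other simple ideals commute with these and act on $L$ only.

The group $H_X$ contains all maps $\rho \otimes l \mapsto a\rho a^* \otimes l$ with $a \in \GL_n(\C)$.
Averaging an interior point over the unitaries $a$ gives an interior point $1 \otimes l$.
By Theorem~\ref{thm:homogeneous},
\[
V_X = \fh_X (1 \otimes l) \subseteq \Herm_n \otimes\, l + 1 \otimes L,
\]
which forces $\dim L = 1$.
So $V_X \cong \Herm_n$ with $1$ an interior point, and $\fh_X^\C = \cA + \bar\cA$.
By transitivity, the interior of $C_X$ is $\{aa^* : a \in \GL_n(\C)\}$, the set of positive definite matrices.
The strictly positive functional $u_X$ is $\tr(b\,\cdot)$ for a positive definite $b$.
The change of coordinates $\rho \mapsto b^{1/2}\rho b^{1/2}$ turns it into the trace, and preserves both the cone and the algebra of left multiplications.

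This argument applies to every $\ft$ with $\cA(X,\ft) \neq \C$, and we have found one such $\ft$.
Exchanging $X$ and $Y$ shows that $\fh_Y^\C$ has exactly two simple ideals, $\ft$ and $\bar\ft$.
Since $\cA(X,\bar\ft) = \overline{\cA(X,\ft)} \neq \C$, the claim holds for both.
\end{proof}

\subsection{A dilational characterization of classical and quantum probability}
\label{sec:theorems}

We now drop the standing assumptions on $\cP$.

\begin{theorem}\label{thm:criterion}
For a probabilistic theory $\cP$, the following are equivalent:
\begin{enumerate}
\item $\cP$ has teleportation and is trace positive.
\item $\cP$ is equivalent to a full subtheory of $\Hyb$.
\end{enumerate}
\end{theorem}
\begin{proof} \hfill
\begin{itemize}
\item[(ii)$\Rightarrow$(i):] This is Proposition~\ref{prop:examples}.

\item[(i)$\Rightarrow$(ii):]
By Lemma~\ref{lem:split}, we may assume that all systems have duals and that nonzero idempotents split.
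We will make $M_X = V_X^* \otimes \C$ into a C*-algebra, with complex conjugation as its involution and $u_X$ as its unit.
We will do this in such a way that $C_X$ is the cone of positive functionals and $M_{X \otimes Y} = M_X \otimes M_Y$.

If there is an irreducible system $Q$ with $\dim V_Q \ge 2$, fix one, together with a simple ideal $\ft$ of $\fh_Q^\C$.
For irreducible $X$, put $\cA_X = \cA(X,\ft)$.
If there is no such $Q$, put $\cA_X = \C$.
The map
\[
\cA_X \longrightarrow M_X, \qquad a \longmapsto u_X \circ a
\]
is bijective.
Indeed, this is clear if $\dim V_X = 1$, and otherwise, in the coordinates of Proposition~\ref{prop:quantum}, it sends left multiplication by $y$ to $\tr(y\,\cdot)$.
Transporting the product makes $M_X$ a C*-algebra isomorphic to $M_n(\C)$, with the required involution, unit and cone.

Let $X$ and $Y$ be irreducible, so that $X \otimes Y$ is irreducible as well.
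The definition of $\cA(-,\ft)$ shows that $\cA_{X \otimes Y}$ contains $\cA_X \otimes 1$ and $1 \otimes \cA_Y$.
Being an algebra, it contains $\cA_X \otimes \cA_Y$, and the two coincide because their dimensions agree.
Since $u_{X \otimes Y} = u_X \otimes u_Y$, we obtain $M_{X \otimes Y} = M_X \otimes M_Y$ as C*-algebras.

For general $X$, put $M_X = \bigoplus_i M_{X_i}$ using Lemma~\ref{lem:sectors}.
The irreducible summands of $X \otimes Y$ are the $X_i \otimes Y_j$, so the tensor product formula persists.

It remains to identify the operations.
If $f \colon X \to Y$ is an operation, then $\id_X \otimes f$ takes $\eta_{M_X}$ to a positive functional.
By Choi's criterion~\cite{choi}, applied to each block, $f$ is the dual of a completely positive map.
Conversely, the dual $f$ of a completely positive map satisfies the right-hand side of~\eqref{eq:cp} and is thus an operation.
Hence $X \mapsto M_X$ is a fully faithful symmetric monoidal functor into $\Hyb$ that is linear and preserves discarding. \qedhere
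\end{itemize}
\end{proof}

\begin{theorem}\label{thm:main}
For a probabilistic theory $\cP$, the following are equivalent:
\begin{enumerate}
\item Every state has a universal dilation.
\item $\cP$ is trivial, or it is equivalent to $\Cl$, $\Qu$ or $\Hyb$.
\end{enumerate}
\end{theorem}
\begin{proof} \hfill
\begin{itemize}
\item[(ii)$\Rightarrow$(i):] The trivial case is clear, and the others are Proposition~\ref{prop:examples}.

\item[(i)$\Rightarrow$(ii):]
By Proposition~\ref{prop:universal} and Theorem~\ref{thm:criterion}, we may assume that $\cP$ is a full subtheory of $\Hyb$.
Each nonzero face of a state cone is isomorphic to the state cone of a system, by Proposition~\ref{prop:universal}(ii).
The state cone of a finite-dimensional C*-algebra determines its block sizes.
So, up to isomorphism, the systems of $\cP$ are closed under passing to nonzero corners.

If some system has a block of size at least two, then the corners of its tensor powers include all $M_n(\C)$.
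If some system has at least two blocks, then the corners of its tensor powers include all $\C^k$.
If both happen, then the corners of the algebras $M_n(\C) \otimes \C^k$ exhaust $\Hyb$.
If only the first happens we obtain $\Qu$, if only the second we obtain $\Cl$, and otherwise $\cP$ is trivial. \qedhere
\end{itemize}
\end{proof}

The general criterion also covers purification.
Call a state \newterm{pure} if it spans an extreme ray.

\begin{corollary}\label{cor:purification}
Suppose that every state has a pure dilation, and that every pure dilation is one-sidedly complete.
Then the theory has teleportation, is trace positive, and is equivalent to a full subtheory of $\Qu$.
\end{corollary}
\begin{proof}
We may assume that the theory is nontrivial.
Let $\psi \in C_{X \otimes E}$ be a pure dilation of a state $p$ generating the face $F$.
Let $G$ be the face generated by the other marginal $q$ of $\psi$.
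Lemma~\ref{lem:faces}(i), and Lemma~\ref{lem:factor} applied to both marginals, show that $\psi$ is a nondegenerate tensor in $V_F \otimes V_G$.

By Lemma~\ref{lem:faces}(i), products of pure states are pure.
So $\psi \otimes \psi$ is a pure dilation of $p \otimes q$, with the two middle factors as its environment.
By Lemma~\ref{lem:faces}(ii), $\psi$ lies in the span of the face generated by $p \otimes q$.
Lemma~\ref{lem:factor} thus gives an effect $\epsilon$ on $E \otimes X$ with
\[
(\id_X \otimes \epsilon \otimes \id_E)(\psi \otimes \psi) = \psi .
\]
Hence $\epsilon$ restricts on $V_G \otimes V_F$ to the inverse of $\psi$.
For $F = C_X$, this is teleportation.
If an operation $f$ preserves $F$, then $\tr(f|_{V_F})$ is the value of $\epsilon$ on $(f \otimes \id)\psi$ with the factors swapped, so it is nonnegative.

Now Theorem~\ref{thm:criterion} applies.
A pure state of a C*-algebra is supported in a single block, and so are its marginals.
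Every system therefore has only one block.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The purification postulate of~\cite{cdp} implies the hypotheses of Corollary~\ref{cor:purification}.
Indeed, given a pure dilation and any other dilation, purify the second one and tensor both with pure states so that their environments agree.
The reversible transformation relating the results yields the required channel.
In the framework of Definition~\ref{def:theory}, this recovers the main theorem of~\cite{nakahira}.

\item Dilations of identities distinguish the three nontrivial cases of Theorem~\ref{thm:main}.
The copy map of $\C^2$ is a nontrivial dilation of the identity, so $\Qu$ is the only one in which identities have only trivial dilations.
By the no-broadcasting theorem~\cite{broadcast}, $\Cl$ is the only one whose channels form a Markov category.

\item Local tomography cannot be omitted from Theorem~\ref{thm:main}, since the proof of Proposition~\ref{prop:examples} also works for real matrix algebras.
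Example~\ref{ex:max} shows that the additional input $D$ cannot be omitted from Definition~\ref{def:universal}, and Example~\ref{ex:separable} shows that trace positivity cannot be omitted from Theorem~\ref{thm:criterion}.
\end{enumerate}
\end{remark}

The initial dilations of~\cite[Section~4.2]{dilations} require uniqueness only up to dilational equality.
We used strict uniqueness once, to obtain the nondegeneracy of $\kappa$ in Proposition~\ref{prop:universal}, and we do not know whether the weaker form suffices.

\begin{question}
Suppose that every state has an initial dilation through which all of its two-sided dilations factor.
Is the theory then equivalent to a full subtheory of $\Hyb$?
\end{question}

\begin{thebibliography}{99}

\bibitem{teleport} H.~Barnum, J.~Barrett, M.~Leifer and A.~Wilce. Teleportation in general probabilistic theories. arXiv:0805.3553, 2008.

\bibitem{broadcast} H.~Barnum, C.~M. Caves, C.~A. Fuchs, R.~Jozsa and B.~Schumacher. Noncommuting mixed states cannot be broadcast. \emph{Phys. Rev. Lett.} 76:2818, 1996.

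\bibitem{buw} H.~Barnum, C.~Ududec and J.~van de Wetering. Self-duality and Jordan structure of quantum theory follow from homogeneity and pure transitivity. arXiv:2306.00362, 2023.

\bibitem{bw} H.~Barnum and A.~Wilce. Local tomography and the Jordan structure of quantum theory. \emph{Found. Phys.} 44:192--212, 2014.

\bibitem{cdp} G.~Chiribella, G.~M. D'Ariano and P.~Perinotti. Probabilistic theories with purification. \emph{Phys. Rev. A} 81:062348, 2010.

\bibitem{cdp2} G.~Chiribella, G.~M. D'Ariano and P.~Perinotti. Informational derivation of quantum theory. \emph{Phys. Rev. A} 84:012311, 2011.

\bibitem{choi} M.-D. Choi. Completely positive linear maps on complex matrices. \emph{Linear Algebra Appl.} 10:285--290, 1975.

\bibitem{torre} G.~de la Torre, Ll.~Masanes, A.~J. Short and M.~P. M\"uller. Deriving quantum theory from its local structure and reversibility. \emph{Phys. Rev. Lett.} 109:090403, 2012.

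\bibitem{dm} P.~Deligne and J.~S. Milne. Tannakian categories. In \emph{Hodge Cycles, Motives, and Shimura Varieties}, Lecture Notes in Mathematics 900. Springer, 1982.

\bibitem{derksen} H.~Derksen and V.~Makam. Invariant theory and wheeled PROPs. \emph{J. Pure Appl. Algebra} 227, 2023.

\bibitem{dr} S.~Doplicher and J.~E. Roberts. A new duality theory for compact groups. \emph{Invent. Math.} 98:157--218, 1989.

\bibitem{esw} T.~Eggeling, D.~Schlingemann and R.~F. Werner. Semicausal operations are semilocalizable. \emph{Europhys. Lett.} 57:782--788, 2002.

\bibitem{fritz} T.~Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. \emph{Adv. Math.} 370:107239, 2020.

\bibitem{dilations} T.~Fritz, T.~Gonda, N.~G. Houghton-Larsen, A.~Lorenzin, P.~Perrone and D.~Stein. Dilations and information flow axioms in categorical probability. arXiv:2211.02507, 2022.

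\bibitem{hl} N.~G. Houghton-Larsen. \emph{A Mathematical Framework for Causally Structured Dilations and its Relation to Quantum Self-Testing}. PhD thesis, University of Copenhagen, 2021.

\bibitem{humphreys} J.~E. Humphreys. \emph{Introduction to Lie Algebras and Representation Theory}. Springer, 1972.

\bibitem{jannsen} U.~Jannsen. Motives, numerical equivalence, and semi-simplicity. \emph{Invent. Math.} 107:447--452, 1992.

\bibitem{kempf} G.~R. Kempf. Instability in invariant theory. \emph{Ann. of Math.} 108:299--316, 1978.

\bibitem{nakahira} K.~Nakahira. Two operational principles single out quantum theory. arXiv:2605.23217, 2026.

\bibitem{pv} V.~L. Popov and E.~B. Vinberg. Invariant theory. In \emph{Algebraic Geometry IV}, Encyclopaedia of Mathematical Sciences 55. Springer, 1994.

\bibitem{ssc} J.~H. Selby, C.~M. Scandolo and B.~Coecke. Reconstructing quantum theory from diagrammatic postulates. \emph{Quantum} 5:445, 2021.

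\bibitem{soltani} S.~Soltani, T.~D. Galley, M.~Erba and J.~H. Selby. Twirled and swirled worlds: a compositional approach. arXiv:2610.33294, 2026.

\bibitem{tull} S.~Tull. A categorical reconstruction of quantum theory. \emph{Log. Methods Comput. Sci.} 16(1), 2020.

\bibitem{cep} M.~Winczewski, T.~Das, J.~H. Selby, K.~Horodecki, P.~Horodecki, \L.~Pankowski, M.~Piani and R.~Ramanathan. Complete extension: the non-signaling analog of quantum purification. \emph{Quantum} 7:1159, 2023.

\end{thebibliography}

\end{document}
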